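\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A Short Proof of the Consistency of Power Repulsion-Attraction Quantization by Means of Cauchy Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
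\maketitle

\begin{abstract}
Fornasier and H\"utter proved that the $N$-particle repulsion-attraction energies with kernel $|x|^q$, $1\le q<2$, and target $\omega\in\cP_2(\R^d)$ are equi-coercive and $\Gamma$-converge, in the narrow topology, to a weighted $L^2$-distance of Fourier transforms, so that their minimizers converge to $\omega$. We give a short and self-contained proof of this theorem. It rests on one observation: averaging the dilations of $1-\widehat\mu$ against the Cauchy density removes the oscillations, at the cost of only a constant factor in the weighted norm. The resulting non-negative function yields both the tightness of the sub-levels and the majorant needed for recovery sequences. The proof covers all $0<q<2$ and every target for which the particle energies are finite. The identification of the relaxed energy and the uniform moment bound follow in a few lines.
\end{abstract}

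\section{Introduction}

\subsection{Variational quantization and the main result}

To quantize a probability measure $\omega$ on $\R^d$ with $N$ equal masses is to approximate it by an element of
\[
\cP^N(\R^d):=\Big\{\frac1N\sum_{i=1}^N\delta_{x_i}: x_1,\dots,x_N\in\R^d\Big\}.
\]
A method originating in image dithering \cite{SGBW,TSGSW} lets the points be attracted by $\omega$ and repelled by each other. For a power potential, it minimizes
\begin{equation}\label{eq:E}
\cE[\mu]:=\iint|x-y|^q\dd\omega(x)\dd\mu(y)-\frac12\iint|x-y|^q\dd\mu(x)\dd\mu(y)
\end{equation}
over $\cP^N(\R^d)$. For measures with heavy tails, both terms are infinite. Fornasier and H\"utter \cite{FH} therefore pass to the functional
\begin{equation}\label{eq:Ehat}
\hE[\mu]:=D_q\int_{\R^d}|\widehat\mu(\xi)-\widehat\omega(\xi)|^2\,|\xi|^{-d-q}\dd\xi,
\qquad \widehat\mu(\xi):=\int\e^{-\ii\xi\cdot x}\dd\mu(x),
\end{equation}
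where $D_q>0$ is a normalizing constant. It differs from $\cE$ by an additive constant when second moments are finite, and it has a value in $[0,\infty]$ for every probability measure. Its particle version is
\begin{equation}\label{eq:EN}
\hE_N[\mu]:=\begin{cases}\hE[\mu],&\mu\in\cP^N(\R^d),\\ \infty,&\text{otherwise.}\end{cases}
\end{equation}
Their main theorem \cite[Theorem 3.14]{FH} concerns $1\le q<2$ and targets with finite second moment. It states that the $\hE_N$ are equi-coercive, that they $\Gamma$-converge to $\hE$ on the whole space of probability measures with the narrow topology, and that their minimizers converge to $\omega$. We prove this statement, under weaker hypotheses, as Theorem \ref{thm:main}.

The difficulty lies in the $\limsup$-inequality. A measure $\mu$ of finite energy need not have a finite moment of order $q$, or even $q/2$ (Example \ref{ex:tail}), so the usual laws of large numbers do not apply to it. Its tail has to be cut off first. However, $\hE[\mu]$ controls only the oscillatory integral $\int(1-\e^{-\ii\xi\cdot x})\dd\mu(x)$, and cutting might destroy cancellations in it. The identity
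\begin{equation}\label{eq:idea}
\int_{\R^d}\big(1-\e^{-|\xi\cdot x|}\big)\dd\mu(x)=\int_\R\big(1-\widehat\mu(t\xi)\big)\frac{\mathrm{d}t}{\pi(1+t^2)}
\end{equation}
shows that this does not happen. The integrand on the left is non-negative and dominates $\frac13|1-\e^{-\ii\xi\cdot x}|$. The right-hand side is an average of dilations, and a dilation by $t$ multiplies the norm in \eqref{eq:Ehat} by $|t|^{q/2}$, which is integrable against the Cauchy density because $q<2$.

\subsection{Relation to other work}

The only proof of the complete statement that we know is the one in \cite{FH}. It obtains \eqref{eq:Ehat} from generalized Fourier transforms and approximation in the Wasserstein distance. Tightness comes from a truncation inequality, proved by integration by parts in polar coordinates. Recovery sequences come from a Gaussian damping, a five-step domination argument \cite[Proposition 3.9]{FH}, a law of large numbers in the Wasserstein distance, and a diagonal argument. We keep from \cite{FH} the use of Fatou's lemma and the plan of moving the tail to the origin and applying dominated convergence. The truncation inequality and the domination argument are both replaced by Lemma \ref{lem:key}, and the other tools are not needed.

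The functional $\hE$ is the squared energy distance of statistics \cite{SR,SSGF}. The derivation of its Fourier formula by scaling is classical, see \cite{Sch} and \cite[Lemma 1]{SRB}, as is the variance bound for its empirical version. Colasanto, Focardi, Fornasier, and Mattesini \cite{CFFM} point out in a footnote that this variance bound, together with the fact that convergence in energy distance implies narrow convergence, gives the convergence of minimizers directly. The last step of our proof follows their remark. The remark requires a finite $q$th moment of the sampled measure, and so it does not give the $\Gamma$-limit on all measures of finite energy.

The topology of the energy distance is studied in \cite{MD,RSW}. Desai, Liu, Roplekar, and Rosenzweig \cite[Section 3]{DLRR} work with measures of finite energy in connection with a gradient flow. They derive tightness and moment bounds below $q/2$, and they use the same sharp cut-off onto the origin as we do. We claim none of these as new.

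Lemma \ref{lem:key} combines two old ideas. Averaging $1-\widehat\mu$ to control tails is the standard step in the proof of L\'evy's continuity theorem \cite[Section 3.3]{Dur}, and estimating an average of dilations by its homogeneity is a standard route to Hardy's inequality \cite[Chapter IX]{HLP}. The contribution of this note is to combine them through \eqref{eq:idea}, so that one short estimate carries the entire theorem.

\subsection{Structure of the paper}

Section \ref{sec:prel} fixes the notation and lists the textbook facts we use. Section \ref{sec:main} contains the Fourier formula, the key lemma, and the proof of the theorem. In Section \ref{sec:moment} we deduce the moment bound and describe the measures of finite energy. The total variation regularization, a separate topic of \cite{FH}, is not discussed.

\section{Preliminary observations}\label{sec:prel}

Throughout, $0<q<2$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and $q$ and may change from line to line.

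\subsection{Narrow convergence and $\Gamma$-convergence}

We write $\cP(\R^d)$ for the Borel probability measures and $\cP_p(\R^d)$ for those with finite $p$th moment. Narrow convergence is convergence against bounded continuous functions. It is metrizable, and it implies pointwise convergence of Fourier transforms. Tight subsets of $\cP(\R^d)$ are relatively compact (Prokhorov's theorem), and a probability measure is determined by its Fourier transform, which is continuous. See \cite{Bil,Dur} for these facts.

\begin{definition}[$\Gamma$-convergence]
Functionals $F_N\colon\cP(\R^d)\to[0,\infty]$ \emph{$\Gamma$-converge} to $F$ if, for each $\mu$, we have $F[\mu]\le\liminf_N F_N[\mu_N]$ along all sequences $\mu_N\to\mu$, and $F[\mu]\ge\limsup_N F_N[\mu_N]$ along at least one. They are \emph{equi-coercive} if, for each $M\in\R$, one compact set contains all the sets $\{F_N\le M\}$.
\end{definition}

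\subsection{The weighted $L^2$-space}

Set
\[
\varphi_x(\xi):=1-\e^{-\ii\xi\cdot x},\qquad
D_q^{-1}:=\int_{\R^d}|1-\e^{-\ii\xi_1}|^2|\xi|^{-d-q}\dd\xi,\qquad
\mathrm{d}m:=D_q|\xi|^{-d-q}\dd\xi .
\]
The integral is finite because $\min\{1,|\xi|\}\in L^2(m)$ for $0<q<2$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and the norm of $L^2(m)$, the value $\infty$ being allowed for the norm. Then
\[
\hE[\mu]=\|\widehat\mu-\widehat\omega\|^2,\qquad 1-\widehat\mu=\int\varphi_x\dd\mu(x).
\]
The measure $m$ is rotation invariant, and a change of variables gives
\begin{equation}\label{eq:scale}
\int f(t\xi)\dd m(\xi)=|t|^q\int f\dd m\qquad\text{for } f\ge0,\ t\in\R\setminus\{0\}.
\end{equation}
Since $|\varphi_x-\varphi_y|=|\varphi_{x-y}|$, the choice of $D_q$ yields
\begin{equation}\label{eq:norm}
\|\varphi_x\|^2=|x|^q,\qquad \|\varphi_x-\varphi_y\|^2=|x-y|^q .
\end{equation}
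We shall use Minkowski's integral inequality, $\|\int f_t\dd\rho(t)\|\le\int\|f_t\|\dd\rho(t)$ for jointly measurable $f$ and $\sigma$-finite $\rho\ge0$. For instance, it gives $\|1-\widehat\mu\|\le\int|x|^{q/2}\dd\mu$. Our only assumption on the target is
\begin{equation}\label{eq:omega}
\|1-\widehat\omega\|<\infty ,
\end{equation}
which thus holds on $\cP_{q/2}(\R^d)$, and in particular on $\cP_2(\R^d)$. The triangle inequality gives
\begin{equation}\label{eq:tri}
\|1-\widehat\mu\|\le\hE[\mu]^{1/2}+\|1-\widehat\omega\| .
\end{equation}

\section{Properties of the energy on $\cP(\R^d)$}\label{sec:main}

\subsection{Fourier formula in $\cP_q(\R^d)$}

We first recall why minimizing $\hE$ and minimizing $\cE$ over $\cP^N(\R^d)$ are the same problem. The lemma also shows that our $D_q$ agrees with the constant in \cite{FH}.

\begin{lemma}[Fourier formula]\label{lem:fourier}
If $\mu,\omega\in\cP_q(\R^d)$, then
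\[
\hE[\mu]=\cE[\mu]-\frac12\iint|x-y|^q\dd\omega(x)\dd\omega(y).
\]
\end{lemma}

\begin{proof}
Let $\sigma:=\mu-\omega$. By \eqref{eq:norm}, we have $\int|\varphi_x||\varphi_y|\dd m\le|x|^{q/2}|y|^{q/2}$. Fubini's theorem and polarization therefore give
\[
\hE[\mu]=\iint\operatorname{Re}\langle\varphi_x,\varphi_y\rangle\dd\sigma(x)\dd\sigma(y)
=\frac12\iint\big(|x|^q+|y|^q-|x-y|^q\big)\dd\sigma(x)\dd\sigma(y).
\]
The terms $|x|^q$ and $|y|^q$ contribute nothing, since $\sigma(\R^d)=0$. Expanding the remaining term proves the claim.
\end{proof}

\subsection{The Cauchy majorant and compactness}

Define the non-negative functions
\[
g_x(\xi):=1-\e^{-|\xi\cdot x|},\qquad G_\mu(\xi):=\int g_x(\xi)\dd\mu(x).
\]
For $s\ge0$ we have $\min\{2,s\}\le3(1-\e^{-s})$, because the right-hand side is concave, increasing, zero at $0$, and larger than $2$ at $s=2$. Hence
\begin{equation}\label{eq:dom}
|\varphi_x(\xi)|\le\min\{2,|\xi\cdot x|\}\le3g_x(\xi).
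\end{equation}

\begin{lemma}[Cauchy majorant]\label{lem:key}
For every $\mu\in\cP(\R^d)$,
\begin{equation}\label{eq:key}
c\iint\min\{|x|,|y|\}^q\dd\mu(x)\dd\mu(y)\le\|G_\mu\|^2\le C\,\|1-\widehat\mu\|^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:tail}
\mu(\{|x|\ge R\})\le C\,R^{-q/2}\,\|1-\widehat\mu\|\qquad\text{for all }R>0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{1. Upper bound:} The Cauchy distribution $\mathrm{d}\rho(t):=\mathrm{d}t/(\pi(1+t^2))$ satisfies $\int\e^{-\ii ts}\dd\rho(t)=\e^{-|s|}$. Taking $s=\xi\cdot x$ and integrating with respect to $\mu$ gives \eqref{eq:idea}, that is, $G_\mu(\xi)=\int(1-\widehat\mu(t\xi))\dd\rho(t)$. By Minkowski's inequality and \eqref{eq:scale},
\[
\|G_\mu\|\le\|1-\widehat\mu\|\int_\R|t|^{q/2}\dd\rho(t),
\]
and the last integral is finite since $q<2$.

\emph{2. Lower bound:} On pairs of unit vectors, $(u,v)\mapsto\langle g_u,g_v\rangle$ is strictly positive. It is continuous by dominated convergence, as $g_u(\xi)\le\min\{1,|\xi|\}$, so it has a minimum $c>0$. For $x,y\ne0$, put $u:=x/|x|$, $v:=y/|y|$, and $r:=\min\{|x|,|y|\}$. Then $g_x(\xi)\ge g_u(r\xi)$ and $g_y(\xi)\ge g_v(r\xi)$, so \eqref{eq:scale} yields
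\[
\langle g_x,g_y\rangle\ge c\min\{|x|,|y|\}^q .
\]
This also holds if $x=0$ or $y=0$. By Tonelli's theorem, the integral of the left-hand side with respect to $\mu\otimes\mu$ is $\|G_\mu\|^2$, which proves \eqref{eq:key}. Restricting the double integral to $|x|,|y|\ge R$ gives \eqref{eq:tail}.
\end{proof}

\begin{proposition}[Compactness]\label{prp:compact}
Assume \eqref{eq:omega}. Then $\hE$ is narrowly lower semi-continuous, has compact sub-levels, and vanishes only at $\omega$. If $\hE[\mu_n]\to0$, then $\mu_n\to\omega$ narrowly.
\end{proposition}

\begin{proof}
Lower semi-continuity is Fatou's lemma. The sub-levels are therefore closed, and they are tight by \eqref{eq:tri} and \eqref{eq:tail}, hence compact. If $\hE[\mu]=0$, then the continuous functions $\widehat\mu$ and $\widehat\omega$ coincide, so $\mu=\omega$. Finally, a sequence with $\hE[\mu_n]\to0$ eventually lies in a compact sub-level, and each of its limit points has energy $0$ and so equals $\omega$.
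\end{proof}

\subsection{Consistency of the quantization}

\begin{proposition}[Recovery sequence]\label{prp:rec}
If $\mu\in\cP(\R^d)$ and $\|1-\widehat\mu\|<\infty$, there are $\mu_N\in\cP^N(\R^d)$ such that $\|\widehat\mu_N-\widehat\mu\|\to0$ and $\mu_N\to\mu$ narrowly.
\end{proposition}

\begin{proof}
\emph{1. Truncation:} Let $\nu_N$ be obtained from $\mu$ by moving all the mass in $\{|x|>\sqrt N\}$ to the origin. Since $\varphi_0=0$,
\[
\widehat\nu_N(\xi)-\widehat\mu(\xi)=\int_{|x|>\sqrt N}\varphi_x(\xi)\dd\mu(x).
\]
This tends to $0$ for each $\xi$, and its modulus is at most $3G_\mu(\xi)$ by \eqref{eq:dom}. Lemma \ref{lem:key} gives $G_\mu\in L^2(m)$, so $\|\widehat\nu_N-\widehat\mu\|\to0$ by dominated convergence.

\emph{2. Sampling:} Let $Y_1,\dots,Y_N$ be independent with law $\nu_N$, and let $\mu_N:=\frac1N\sum_i\delta_{Y_i}$. For each $\xi$, the random variable $1-\widehat\mu_N(\xi)=\frac1N\sum_i\varphi_{Y_i}(\xi)$ has mean $1-\widehat\nu_N(\xi)$ and variance at most $\frac1N\mathbb{E}|\varphi_{Y_1}(\xi)|^2$. Integrating with respect to $m$ and using \eqref{eq:norm}, we obtain
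\[
\mathbb{E}\|\widehat\mu_N-\widehat\nu_N\|^2\le\frac1N\,\mathbb{E}|Y_1|^q\le N^{q/2-1}.
\]
For each $N$, fix a realization with $\|\widehat\mu_N-\widehat\nu_N\|^2\le N^{q/2-1}$. As $q<2$, Step 1 gives $\|\widehat\mu_N-\widehat\mu\|\to0$. Narrow convergence follows from Proposition \ref{prp:compact}, applied with $\mu$ as the target.
\end{proof}

\begin{theorem}[Consistency]\label{thm:main}
Let $d\ge1$ and $0<q<2$, and let $\omega\in\cP(\R^d)$ satisfy \eqref{eq:omega}, as every $\omega\in\cP_2(\R^d)$ does. Then the functionals $\hE_N$ are equi-coercive and
\[
\hE_N\xrightarrow{\ \Gamma\ }\hE\qquad\text{for }N\to\infty
\]
in the narrow topology of $\cP(\R^d)$. Each $\hE_N$ has a minimizer, and every sequence of minimizers $\widetilde\mu_N$ converges narrowly to $\omega$, the unique minimizer of $\hE$.
\end{theorem}

\begin{proof}
\emph{1. Equi-coercivity and $\liminf$-condition:} Both follow from $\hE_N\ge\hE$ and Proposition \ref{prp:compact}.

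\emph{2. $\limsup$-condition:} If $\hE[\mu]=\infty$, the constant sequence works. Otherwise $\|1-\widehat\mu\|<\infty$ by \eqref{eq:tri}, and the sequence of Proposition \ref{prp:rec} satisfies
\[
\hE_N[\mu_N]=\|\widehat\mu_N-\widehat\omega\|^2\to\|\widehat\mu-\widehat\omega\|^2=\hE[\mu].
\]

\emph{3. Existence of minimizers:} By \eqref{eq:norm} and \eqref{eq:omega}, the function
\[
(x_1,\dots,x_N)\mapsto\hE\Big[\frac1N\sum_i\delta_{x_i}\Big]=\Big\|(1-\widehat\omega)-\frac1N\sum_i\varphi_{x_i}\Big\|^2
\]
is finite and continuous. Each atom has mass at least $1/N$, so its sub-levels are bounded by \eqref{eq:tri} and \eqref{eq:tail}. Hence it attains its minimum.

\emph{4. Convergence of minimizers:} Step 2 with $\mu=\omega$ gives $\hE[\widetilde\mu_N]=\min\hE_N\to0$, and Proposition \ref{prp:compact} concludes the proof.
\end{proof}

\begin{remark}
Assumption \eqref{eq:omega} cannot be weakened. We have $\|1-\widehat\mu\|<\infty$ for all $\mu\in\cP^N(\R^d)$. So if \eqref{eq:omega} fails, then $\hE_N\equiv\infty$ for all $N$, while $\hE[\omega]=0$.
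\end{remark}

The relaxation result \cite[Corollary 3.10]{FH} is now a consequence of the theorem.

\begin{corollary}[Lower semi-continuous envelope]\label{cor:env}
Let $\omega\in\cP_2(\R^d)$. Let $\tE[\mu]:=\cE[\mu]-\frac12\iint|x-y|^q\dd\omega(x)\dd\omega(y)$ for $\mu\in\cP_2(\R^d)$, and $\tE[\mu]:=\infty$ otherwise. Then $\hE$ is the largest narrowly lower semi-continuous functional below $\tE$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:fourier}, $\hE\le\tE\le\hE_N$ for all $N$, and $\hE$ is lower semi-continuous. If $F\le\tE$ is lower semi-continuous, then along a recovery sequence for $\mu$ we have $F[\mu]\le\liminf_NF[\mu_N]\le\limsup_N\hE_N[\mu_N]\le\hE[\mu]$.
\end{proof}

\section{Moment bound and measures of finite energy}\label{sec:moment}

Nothing in this section is needed for Theorem \ref{thm:main}. We first recover \cite[Theorem 4.1]{FH}, for the whole range of $q$.

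\begin{corollary}[Moment bound]
Assume \eqref{eq:omega}, and let $0<r<q/2$. Then the $r$th moments are uniformly bounded on each sub-level of $\hE$.
\end{corollary}

\begin{proof}
By \eqref{eq:tail},
\[
\int|x|^r\dd\mu\le1+r\int_1^\infty R^{r-1}\mu(\{|x|\ge R\})\dd R\le1+\frac{Cr}{q/2-r}\,\|1-\widehat\mu\|,
\]
and \eqref{eq:tri} bounds the last norm.
\end{proof}

Lemma \ref{lem:key} also has a converse, which turns \eqref{eq:omega} into an explicit tail condition. Relations of this kind between tails and integrability of characteristic functions are classical in one dimension \cite{Boas}. Related conditions of Lorentz type occur for the distance covariance in \cite[Section 9]{Jan}.

\begin{proposition}[Domain of the energy]\label{prp:domain}
For $\mu\in\cP(\R^d)$, let
\[
I[\mu]:=\iint\min\{|x|,|y|\}^q\dd\mu(x)\dd\mu(y)=q\int_0^\infty R^{q-1}\mu(\{|x|>R\})^2\dd R .
\]
Then $c\,I[\mu]\le\|1-\widehat\mu\|^2\le C\,I[\mu]$. In particular, under \eqref{eq:omega}, $\hE[\mu]$ is finite if and only if $I[\mu]$ is.
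\end{proposition}

\begin{proof}
The first inequality is \eqref{eq:key}. For the second, let $T(\xi):=\mu(\{x:|x||\xi|>1\})$. Polar coordinates and the substitution $R=1/|\xi|$ give $\|T\|^2=C\,I[\mu]$. Moreover,
\[
|1-\widehat\mu(\xi)|\le\int\min\{2,|x||\xi|\}\dd\mu(x)=\int_0^2T(\xi/s)\dd s .
\]
Minkowski's inequality and \eqref{eq:scale} then yield $\|1-\widehat\mu\|\le\|T\|\int_0^2s^{-q/2}\dd s$.
\end{proof}

\begin{example}[Finite energy without a moment of order $q/2$]\label{ex:tail}
Suppose that $\mu(\{|x|>R\})=R^{-q/2}/\log R$ for $R\ge\e$. Then $I[\mu]<\infty$, whereas $\int|x|^{q/2}\dd\mu=\infty$. Thus the moment bound fails at $r=q/2$, and the $\limsup$-condition involves measures for which $x\mapsto\|\varphi_x\|$ is not integrable.
\end{example}

\section{Conclusion}

The Cauchy average \eqref{eq:idea} replaces $1-\widehat\mu$ by the integral of a non-negative kernel, with control of the norm. Bounding this kernel from below gives equi-coercivity, and using it as a majorant allows the tails to be cut off. What remains of the consistency theorem is Fatou's lemma and the variance of a sample mean.

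\end{document}
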